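\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\setlist[enumerate,1]{label={\rm(\roman*)},noitemsep}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\hole}{\mathscr{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title{Asymptotic behaviour of the heat equation outside an arbitrary hole.
The sharp threshold for a unique asymptotic shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

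\noindent{\bf Key words and phrases:} Heat equation, unbounded domain, asymptotic profile, ratio limit theorem, monotonicity formula, capacity, Dirichlet and Robin boundary conditions.

\noindent{\bf Mathematical Subject Classification 2020:} 35K05, 35K08, 35B40, 60J65.

\begin{abstract}
We study the heat equation in an arbitrary domain of $\RN$ with Dirichlet or Robin conditions, allowing Neumann conditions on a compact obstacle. We prove that, whenever mass is lost more slowly than in a half-space, all solutions with a finite second moment become proportional to a single one, in every $L^p$ norm and at an explicit rate. In particular, the ratio limit conjectured by Davies exists in all such domains. No assumption is made on the shape of the hole. The threshold is sharp: these conclusions fail in a smooth planar domain that loses mass at the same rate as a half-plane. We also show that, if the mass does not decay faster than every power of time, the common shape is the Gaussian if and only if the hole has zero capacity density at infinity.
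\end{abstract}

\section{Introduction}

This paper deals with the large time behaviour of the solutions of
\begin{equation}\label{eq:heat}
\left\{
\begin{aligned}
u_t-\Delta u&=0 && \text{in } \Omega\times(0,\infty),\\
B(u)&=0 && \text{on } \partial\Omega\times(0,\infty),\\
u&=u_0 && \text{in } \Omega\times\{0\},
\end{aligned}
\right.
\end{equation}
where $\Omega\subset\RN$, $N\ge2$, is any connected open set. Thus the \emph{hole} $\hole=\RN\setminus\Omega$ may be unbounded and irregular, and may have infinitely many components. We place the origin in $\Omega$. The boundary condition is $\frac{\partial u}{\partial n}+bu=0$ on a locally Lipschitz part of $\partial\Omega$, and $u=0$ on the rest. Either part may be empty. The coefficient $b$ has a positive lower bound, except on the boundary of a compact Lipschitz obstacle, where it is only required to be nonnegative. Details are given in Section \ref{sec:prelim}. We write $S(t)$ for the semigroup of \eqref{eq:heat}, $k(x,y,t)$ for its kernel, and $G(x,t)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$.

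Heat escapes through the hole, so mass is in general not conserved. By a \emph{profile} we mean a positive function $\Phi$ of at most polynomial growth with $S(t)\Phi=\Phi$ for all $t>0$. Such a function is harmonic and satisfies the boundary condition, and it provides the conserved quantity
\[
m_{u_0}=\int_\Omega u_0\Phi\,dx=\int_\Omega u(t)\Phi\,dx .
\]
For a smooth compact hole and $N\ge3$, Dom\'{\i}nguez-de-Tena and Rodr\'{\i}guez-Bernal \cite{DR1,DR2} constructed a profile that tends to $1$ at infinity and proved that
\begin{equation}\label{eq:DR}
\lim_{t\to\infty}t^{\frac N2(1-\frac1p)}\norm{u(t)-m_{u_0}\Phi\, G(\cdot,t)}_{L^p(\Omega)}=0,\qquad 1\le p\le\infty,
\end{equation}
for all integrable data. For compact holes with Dirichlet conditions there are finer results, which include the plane, in \cite{CMS1,U,CGQ}.

Formula \eqref{eq:DR} makes two assertions. The first is that all solutions acquire the same shape, and remember only one number from their initial data. The second is that this shape is Gaussian. We ask for which holes each of them remains true.

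The first assertion, taken in $L^2$, implies that $k(x,y,t)/k(0,0,t)$ converges as $t\to\infty$. This is the strong ratio limit property, which Davies \cite{D2} conjectured for heat kernels on Riemannian manifolds. It is known when the relevant positive harmonic function is unique up to a factor \cite{ABJ,P}. It is also known for some unbounded holes with a special geometry, such as subsets of a hyperplane \cite{CMS2} and complements of domains with finitely many conical ends \cite{CDMPS}. Two-sided kernel bounds are available in inner uniform domains \cite{GS}. On the other hand, the property fails on a graph constructed by Kozma \cite{K} and on a manifold constructed by Li \cite{L}.

Our main result replaces all geometric assumptions by a condition on the size of one solution. Let
\[
v(t)=k(\cdot,0,t),\qquad M(t)=\int_\Omega v(t)\,dx,\qquad \MM(t)=\int_\Omega(\sqrt t+|x|)\,v(t)\,dx .
\]
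In a half-space with Dirichlet conditions $M(t)\asymp t^{-1/2}$ and $\MM(t)\asymp1$. The following theorem is proved in Section \ref{sec:Lp}.

\begin{theorem}\label{thm:main}
Assume that $\sqrt t\,M(t)\to\infty$ or, more generally, that
\begin{equation}\label{eq:H}
\lim_{t\to\infty}\MM(t)=\infty ,
\end{equation}
and let $\eps(t)=\sup_{s\ge t}1/\MM(s)$. Then there are a profile $\Phi$, with $\Phi(0)=1$ and $\Phi(x)\le C(1+|x|^2)$, and a constant $C$ such that
\begin{equation}\label{eq:main}
\norm{u(t)-m_{u_0}v(t)}_{L^p(\Omega)}\le C\,\eps(t)\,\norm{v(t)}_{L^p(\Omega)}\int_\Omega(1+|x|^2)|u_0|\,dx
\end{equation}
for all $t\ge2$, all $1\le p\le\infty$ and all $u_0$ for which the last integral is finite. Moreover,
\begin{equation}\label{eq:ratio}
\left|\frac{k(x,y,2t)}{k(0,0,2t)}-\Phi(x)\Phi(y)\right|\le C\,\eps(t)\,(1+|x|^2)(1+|y|^2),\qquad x,y\in\Omega,\quad t\ge2 .
\end{equation}
\end{theorem}

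Condition \eqref{eq:H} holds if there is a profile of sublinear growth. It also holds for \emph{every} hole whose closed convex hull contains no hyperplane; see Corollary \ref{cor:criteria}. So $\Omega$ may have infinitely many ends, each with its own positive harmonic function. The condition cannot be relaxed to a positive lower bound for $\MM$. Theorem \ref{thm:sharp} gives a smooth, simply connected planar domain with $M(t)\asymp t^{-1/2}$ and $\MM(t)\asymp1$ in which the ratio limit does not exist.

To deal with the second assertion, we measure the hole at scale $R$ by
\[
\kappa(R)=\inf_{\chi}\frac1{R^N}\left\{\int_{B_R}|1-\chi|^2+R^2\int_{\Omega\cap B_R}|\nabla\chi|^2+R^2\int_{\Gamma\cap B_R}b\chi^2\right\}.
\]
Here $B_R=B(0,R)$, $\Gamma$ is the Robin part of the boundary, and $\chi$ runs over the energy space of \eqref{eq:heat}, extended by zero to the hole. For Dirichlet conditions, $\kappa(R)\to0$ means that the $H^1(\RN)$ capacity of $\overline{B_1}\cap R^{-1}\hole$ tends to zero. The next result is proved in Section \ref{sec:gauss}.

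\begin{theorem}\label{thm:gauss}
The following are equivalent:
\begin{enumerate}
\item $\kappa(R)\to0$ as $R\to\infty$;
\item $M(2t)/M(t)\to1$ as $t\to\infty$;
\item $\norm{v(t)/M(t)-G(\cdot,t)}_{L^1(\RN)}\to0$, and $M$ does not decay faster than every power of $t$.
\end{enumerate}
In that case \eqref{eq:H} holds, and $\ell(t)=\int_\Omega\Phi\,G(\cdot,t)\,dx$ satisfies $\ell(t)M(t)\to1$. Furthermore, if $\int_\Omega|u_0(x)|\,\ell(1+|x|^2)\,dx<\infty$, then for $1\le p\le\infty$,
\begin{equation}\label{eq:gauss}
\lim_{t\to\infty}\ell(t)\,t^{\frac N2(1-\frac1p)}\Big\|u(t)-\frac{m_{u_0}}{\ell(t)^2}\,\Phi\,G(\cdot,t)\Big\|_{L^p(\Omega)}=0 .
\end{equation}
\end{theorem}

This contains \eqref{eq:DR}; see Remark \ref{rem:DR}.

No boundary Harnack principle is available in an arbitrary domain. We use instead the fact that the positive and negative parts of a solution have disjoint supports, so they cannot both decay more slowly than in a half-space. This is the mechanism of the monotonicity formulas of Alt, Caffarelli and Friedman \cite{ACF} and of Caffarelli \cite{C}, which we run forward in time in the weighted spaces of Escobedo and Kavian \cite{EK}. It shows that two solutions are almost proportional at each large time. The main difficulty is that the factor of proportionality could drift slowly for ever. Theorem \ref{thm:drift} excludes this, by applying the monotonicity formula to nonlinear functions of the two solutions.

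Section \ref{sec:prelim} fixes the setting, and Section \ref{sec:weighted} contains the argument just described. Two appendices contain the auxiliary inequalities. The letters $c$ and $C$ stand for positive constants, not always the same, which may depend on $\Omega$ and on the boundary condition.

\section{Notation and preliminary results}\label{sec:prelim}

Let $\Gamma$ be a relatively open subset of $\partial\Omega$, near each point of which $\Omega$ is the region above a Lipschitz graph. Let $0\le b\in L^\infty_{loc}(\Gamma)$. We always assume that
\begin{equation}\label{eq:b}
b\ge b_0>0\quad\text{on }\Gamma\setminus\partial\hole_0,
\end{equation}
where $\hole_0\subset\hole$ is either empty or the closure of a bounded Lipschitz open set, with $\RN\setminus\hole_0$ connected. Nothing is assumed about the Dirichlet part $\partial\Omega\setminus\Gamma$. Set
\[
a(f,g)=\int_\Omega\nabla f\cdot\nabla g\,dx+\int_\Gamma bfg\,dS,\qquad a(f)=a(f,f).
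\]
Let $\mathcal D$ consist of the restrictions to $\Omega$ of the Lipschitz functions on $\RN$ whose support is compact and does not meet $\partial\Omega\setminus\Gamma$. The energy space $V\subset H^1(\Omega)$ is the closure of $\mathcal D$ for the norm $(a(f)+\norm f_{L^2}^2)^{1/2}$. It is stable under multiplication by bounded Lipschitz functions. It also contains $F(f,g)$ whenever $f,g\in V$ and $F$ is Lipschitz with $F(0,0)=0$. Functions on $\Omega$, and their gradients, are always extended by zero to $\RN$.

Then $(a,V)$ is a Dirichlet form, and $S(t)$ is its semigroup; see \cite{O}. It is order preserving and contractive in every $L^p(\Omega)$. Its kernel is smooth, symmetric and positive, and it dominates the Dirichlet heat kernel of every subdomain. We check in Appendix \ref{app:trace} that
\begin{equation}\label{eq:kernel}
k(x,y,t)\le C\max(t^{-N},t^{-N/2})\,e^{-|x-y|^2/5t}.
\end{equation}
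Hence, with the notation $\norm f_{p,t}=t^{\frac N2(1-\frac1p)}\norm f_{L^p}$,
\begin{equation}\label{eq:smooth}
\norm{S(t)f}_{p,t}\le C\norm f_{L^1},\qquad t\ge1 .
\end{equation}

Let $X_t$ be the space of functions on $\Omega$ with
\[
\norm f_{X_t}^2=\int_\Omega\frac{f(x)^2}{G(x,t)}\,dx<\infty .
\]
By \eqref{eq:kernel},
\begin{equation}\label{eq:kX}
\norm{k(\cdot,y,t)}_{X_t}\le C\qquad\text{for }t\ge\max(1,|y|^2).
\end{equation}
We also have $\norm f_{L^1}\le\norm f_{X_t}$ and, for $1\le p\le\infty$,
\begin{equation}\label{eq:holder}
\int(\sqrt t+|x|)|f|\le C\sqrt t\,\norm f_{X_t},\qquad
\Big(\int(\sqrt t+|x|)|f|\Big)^2\le Ct\,\norm f_{p,t}\norm f_{X_t}.
\end{equation}
The first inequality is Cauchy--Schwarz. For the second, scale to $t=1$ and apply H\"older's inequality to $|f|^{1/2}\cdot(f^2/G)^{1/4}\cdot G^{1/4}(1+|x|)$ with exponents $2p$, $4$ and $(\frac34-\frac1{2p})^{-1}$.

We now pass to the variable $\xi=x/\sqrt t$. The symbols $\norm\cdot$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\RN)$. Let $e_0=G(\cdot,1)^{1/2}$ and $T_tf(\xi)=t^{N/2}f(\sqrt t\,\xi)/e_0(\xi)$. Then
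\begin{equation}\label{eq:T}
\norm{T_tf}=\norm f_{X_t},\qquad \int_\Omega f\phi\,dx=\langle T_tf,\phi(\sqrt t\,\cdot)e_0\rangle .
\end{equation}
Put $\Omega_t=\Omega/\sqrt t$, $\Gamma_t=\Gamma/\sqrt t$ and $W_t=\{z:\ z(\cdot/\sqrt t)\in V,\ |\xi|z\in L^2\}$. On $W_t$ define
\[
a_t(z)=\int_{\Omega_t}|\nabla z|^2+\sqrt t\int_{\Gamma_t}b(\sqrt t\,\xi)z^2,\qquad
Q_t(z)=2a_t(z)+\int\Big(\frac{|\xi|^2}8-\frac N2\Big)z^2 .
\]
When there is no hole we write $W_\infty$ and $Q_\infty$. The form $Q_\infty$ is a harmonic oscillator with eigenvalues $0,1,2,\dots$ and ground state $e_0$. The following inequalities are proved in Appendix \ref{app:spectral}. For Dirichlet conditions they are known, and hold with $C=0$.

\begin{proposition}\label{prop:spectral}
There are $C,\delta>0$ such that, for $t\ge1$ and $z,z_1,z_2\in W_t$ with $z_1z_2=0$,
\begin{align}
Q_t(z)&\ge(1-Ct^{-\delta})\norm z^2-\langle z,e_0\rangle^2,\label{eq:gap}\\
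Q_t(z_1)\norm{z_2}^2+Q_t(z_2)\norm{z_1}^2&\ge(2-Ct^{-\delta})\norm{z_1}^2\norm{z_2}^2 .\label{eq:two}
\end{align}
\end{proposition}

By a \emph{solution on $[t_0,\infty)$} we mean $u(t)=S(t-t_0)f$, where $t_0\ge1$ and $f\in X_{t_0}$. In the next lemma and in Section \ref{sec:weighted}, the letter $v$ denotes any positive solution.

\begin{lemma}\label{lem:energy}
Let $u$ and $v>0$ be solutions on $[t_0,\infty)$, and let $Z=u/v$. Let $\varphi$ and $F$ be given by one of the following:
\begin{enumerate}
\item $\varphi$ is $u$, $u^+$ or $u^-$, and $F=0$;
\item $\varphi=v\,h(Z)$, where $h\in C^2(\R)$ and $h''$ has compact support, and
\[
F(t)=2t\int_\Omega h(Z)h''(Z)\,\frac{v^2|\nabla Z|^2}{G}\,dx .
\]
\end{enumerate}
Then $\norm{\varphi(t)}_{X_t}^2$ is locally absolutely continuous on $[t_0,\infty)$. For almost every $t$ we have $T_t\varphi\in W_t$ and
\begin{equation}\label{eq:energy}
t\frac d{dt}\norm\varphi_{X_t}^2=-Q_t(T_t\varphi)-F .
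\end{equation}
\end{lemma}

\begin{proof}
Let $\psi=-\frac12\log G$. Define $\psi_n$ by replacing $|x|$ with $\min(|x|,n)$ in $\psi$, and put $\rho=e^{2\psi_n}$. In case (i), testing the equation with $\varphi\rho$ gives $\int\varphi\varphi_t\rho=-a(\varphi,\varphi\rho)$.

In case (ii) we have $\varphi_t=h'(Z)u_t+(h(Z)-Zh'(Z))v_t$, and the same formula holds for the gradient. Since $h$ is affine near $\pm\infty$, the functions $\varphi$, $\varphi h'(Z)$ and $\varphi\,(h(Z)-Zh'(Z))$ are Lipschitz functions of $(u,v)$, so they lie in $V$. Test the equations for $u$ and $v$ with the last two, multiplied by $\rho$, and add. Since $\nabla u-Z\nabla v=v\nabla Z$, we get
\[
\int\varphi\varphi_t\rho=-a(\varphi,\varphi\rho)-\int h(Z)h''(Z)v^2|\nabla Z|^2\rho .
\]
Now $a(\varphi,\varphi\rho)=a(\varphi e^{\psi_n})-\int|\nabla\psi_n|^2\varphi^2\rho$. Therefore
\[
\frac d{dt}\int\varphi^2\rho=-2a(\varphi e^{\psi_n})+\int\Big(\frac N{2t}-P_n\Big)\varphi^2\rho-2\int h(Z)h''(Z)v^2|\nabla Z|^2\rho,
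\]
where $P_n=|x|^2/(8t^2)$ for $|x|<n$ and $P_n=n^2/(4t^2)$ for $|x|>n$. The last term is absent in case (i).

In case (i), the lemmas of Gronwall and Fatou show that on bounded time intervals $\varphi e^\psi\in L^\infty(L^2)\cap L^2(V)$ and $|x|\varphi e^\psi\in L^2(L^2)$. Dominated convergence in the time-integrated identity then gives \eqref{eq:energy}. In case (ii), the additional integrand is bounded by $C(|\nabla u|^2+|\nabla v|^2)/G$. This is integrable in space and time by case (i), so the same argument applies.
\end{proof}

By \eqref{eq:gap}, $Q_t(z)\ge-Ct^{-\delta}\norm z^2$. So every solution on $[t_0,\infty)$ satisfies, for $t\ge s\ge t_0$,
\begin{gather}
\norm{u^\pm(t)}_{X_t}\le C\norm{u^\pm(s)}_{X_s},\label{eq:bounded}\\
\int_t^{2t}\Big(\int_\Omega\frac{|\nabla u|^2}G+\int_\Gamma\frac{bu^2}G\Big)\,d\tau\le C\norm{u(t)}_{X_t}^2 .\label{eq:gradient}
\end{gather}
For \eqref{eq:gradient} we used that the integrand is at most $\frac C\tau\big(Q_\tau(T_\tau u)+\frac N2\norm u_{X_\tau}^2\big)$.

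\section{Asymptotic behaviour in a weighted $L^2(\Omega)$ norm}\label{sec:weighted}

The goal of this section is to control the factor of proportionality between two solutions. We first rescale the norm, so that solutions in a half-space have size of order one. Let
\[
[f]_t=\beta(t)\sqrt t\,\norm f_{X_t},\qquad\beta(t)=\exp(C_0t^{-\delta}),
\]
where $4\delta C_0$ is the constant $C$ in \eqref{eq:two}. Note that $1\le\beta\le e^{C_0}$ for $t\ge1$. For a function of time we write $[\varphi]$ for $[\varphi(t)]_t$.

\begin{lemma}[{\bf Monotonicity formula}]\label{lem:mono}
Let $(\varphi_1,F_1)$ and $(\varphi_2,F_2)$ be as in Lemma \ref{lem:energy}, possibly built from different solutions, and assume that $\varphi_1\varphi_2=0$. Then
\[
\frac d{dt}\big([\varphi_1]^2[\varphi_2]^2\big)\le-\beta^2\big([\varphi_2]^2F_1+[\varphi_1]^2F_2\big).
\]
\end{lemma}

\begin{proof}
Let $n_i=t\norm{\varphi_i}_{X_t}^2$. By \eqref{eq:energy}, $n_i'=\norm{\varphi_i}_{X_t}^2-Q_t(T_t\varphi_i)-F_i$. Then \eqref{eq:two} gives
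\[
(n_1n_2)'\le4\delta C_0t^{-1-\delta}n_1n_2-n_2F_1-n_1F_2 .
\]
Multiply by the integrating factor $\beta^4$.
\end{proof}

Let $u$ and $v>0$ be solutions on $[t_0,\infty)$. By the lemma, for every $\lambda\in\R$ the function
\[
J_\lambda(t)=[(u-\lambda v)^+]\,[(u-\lambda v)^-]
\]
is nonincreasing. The difference $[(u-\lambda v)^+]-[(u-\lambda v)^-]$ is continuous in $t$. As a function of $\lambda$ it is continuous and decreases strictly from $+\infty$ to $-\infty$. So it vanishes at exactly one value $\lambda=r(t)$, which depends continuously on $t$. We call $r(t)$ the \emph{balance point}. It satisfies
\begin{equation}\label{eq:balance}
[u(t)-r(t)v(t)]_t^2=2J_{r(t)}(t).
\end{equation}

Thus $u$ is close to $r(t)v$ when $[v]$ is large. The next theorem bounds the displacement of $r$ over an infinite time interval, using only a lower bound for $[v]$.

\begin{theorem}[{\bf The balance point does not drift}]\label{thm:drift}
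There is $\eta>0$, independent of $u$, $v$ and $t_0$, with the following property. Let $A,d>0$. Assume that $[v]\ge A$ on $[t_0,\infty)$, and that
\[
J_\lambda(t_0)\le(\eta dA)^2\qquad\text{whenever }|\lambda-r(t_0)|\le8d .
\]
Then $|r(t)-r(t_0)|\le8d$ for all $t\ge t_0$.
\end{theorem}

\begin{proof}
The idea is that each advance of $r$ reduces $J_\lambda$ by a fixed factor at the levels $\lambda$ that lie ahead.

\textbf{Step 1:} We prove the following claim for small $\eta$. Suppose that $[v]\ge1$ and $0\le r\le1$ on $[t_1,t_2]$, that $r(t_1)=0$ and $r(t_2)=1$, and that $J_\lambda(t_1)\le\eta^2$ for $0\le\lambda\le8$. Then
\begin{equation}\label{eq:step}
J_\lambda(t_2)\le\eta^2/4\qquad\text{for }4\le\lambda\le8 .
\end{equation}

Assume $\eta\le\frac18$. By \eqref{eq:balance} and the monotonicity of $J_\lambda$, we have $[u-rv]\le2\eta$ on $[t_1,t_2]$. For $2\le\lambda\le8$, the function $(u-\lambda v)^-$ differs from $(\lambda-r)v$ by at most $|u-rv|$. Together with $J_\lambda\le\eta^2$, this gives
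\begin{equation}\label{eq:sizes}
\tfrac12[v]\le[(u-\lambda v)^-]\le9[v],\qquad[(u-\lambda v)^+]\le2\eta^2\qquad\text{on }[t_1,t_2].
\end{equation}

Let $Z=u/v$ and
\[
E(t)=t\int_{\{3<Z<4\}}\frac{v^2|\nabla Z|^2}G\,dx .
\]
Fix a convex $h_1\in C^2(\R)$ such that $0\le h_1(s)\le(s-2)^+$, $h_1''$ has compact support, and $h_1h_1''>0$ on $[3,4]$. Apply Lemma \ref{lem:mono} to $\varphi_1=vh_1(Z)$ and $\varphi_2=(u-2v)^-$. Here $F_1\ge cE$, $F_2=0$ and $[\varphi_2]\ge\frac12$. Hence
\begin{equation}\label{eq:E}
\int_{t_1}^{t_2}E\,dt\le CJ_2(t_1)^2\le C\eta^4 .
\end{equation}

Next fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,3]$ and to $0$ on $[4,\infty)$. Let $h_2(s)=s\chi(s)$ and $\varphi=vh_2(Z)=u\chi(Z)$. Then $|\varphi|\le|u|$ and $|\varphi-u|\le3(u-2v)^+$. Since $r(t_1)=0$ and $r(t_2)=1$, it follows that
\[
[\varphi]\le2\eta\quad\text{at }t_1,\qquad[\varphi]\ge[v]-2\eta-6\eta^2\ge\tfrac12[v]\quad\text{at }t_2 .
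\]
The term $F$ associated with $\varphi$ has no sign, but $|F|\le CE$. For $4\le\lambda\le8$ we have $\varphi\,(u-\lambda v)^+=0$. So Lemma \ref{lem:mono}, \eqref{eq:sizes} and \eqref{eq:E} give, at time $t_2$,
\[
[\varphi]^2[(u-\lambda v)^+]^2\le4\eta^2\cdot4\eta^4+C\eta^4\int_{t_1}^{t_2}E\,dt\le C\eta^6 .
\]
At that time $[(u-\lambda v)^-]\le9[v]\le18[\varphi]$. Therefore $J_\lambda(t_2)\le C\eta^3$, which proves \eqref{eq:step} if $\eta$ is small. We fix such an $\eta$.

\textbf{Step 2:} Replace $u$ by $(u-r(t_0)v)/(dA)$ and $v$ by $v/A$. Then $r(t_0)=0$ and $d=A=1$. Since $u$ can be changed into $-u$, it suffices to show that $r\le8$.

Suppose that $r$ exceeds $8$ at some time. Let $\lambda_n=8(1-2^{-n})$. Let $s_n$ and $s_*$ be the first times at which $r$ equals $\lambda_n$ and $8$, respectively. We claim that
\[
J_\lambda(s_n)\le4^{-n}\eta^2\qquad\text{for }\lambda_n\le\lambda\le8 .
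\]
For $n=0$ this is the hypothesis. Assume it for $n$. Let $t_2$ be the first time at which $r=\lambda_n+2^{-n}$, and let $t_1$ be the last time before $t_2$ at which $r=\lambda_n$. Then $s_n\le t_1<t_2<s_{n+1}$. Step 1 applies to the solutions $2^n(u-\lambda_nv)$ and $v$. Since $\lambda_n+4\cdot2^{-n}=\lambda_{n+1}$ and $\lambda_n+8\cdot2^{-n}=8$, it yields the claim for $n+1$.

It follows that $J_8(s_*)=0$. By \eqref{eq:balance}, $u(s_*)=8v(s_*)$. Then $r=8$ at all later times, which is a contradiction.
\end{proof}

\section{Asymptotic behaviour in the $L^p(\Omega)$ norm}\label{sec:Lp}

We return to the notation $v(t)=k(\cdot,0,t)$ and prove the main result. We then give criteria for its hypothesis and show that it is optimal.

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
The function $\eps$ is bounded and nonincreasing on $[1,\infty)$, and tends to zero. Fix $y\in\Omega$, and put $R=1+|y|$ and $k_y(t)=k(\cdot,y,t)$. No constant below depends on $y$ or $p$. We will find a number $\Phi(y)\ge0$ such that
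\begin{equation}\label{eq:kernelmain}
\norm{k_y(t)-\Phi(y)v(t)}_{L^p}\le CR^2\eps(t)\norm{v(t)}_{L^p},\qquad t\ge2 .
\end{equation}

\textbf{Step 1:} We define $\Phi(y)$. Consider $J_\lambda$ and $r$ for the solutions $k_y$ and $v$ on $[R^2,\infty)$. Clearly $r>0$. For $\lambda\ge0$ we have $(k_y-\lambda v)^+\le k_y$ and $(k_y-\lambda v)^-\le\lambda v$, while $J_\lambda=0$ for $\lambda\le0$. So \eqref{eq:kX} and \eqref{eq:balance} give
\begin{equation}\label{eq:J}
J_\lambda(t)\le J_\lambda(R^2)\le CR^2\lambda^+,\qquad[k_y-rv]\le CR\sqrt r .
\end{equation}
By \eqref{eq:holder}, $[v]\ge c/\eps(t)$ on $[t,\infty)$. Thus Theorem \ref{thm:drift} applies at any initial time $t\ge R^2$, with $d$ a large fixed multiple of
\[
d(t)=R\,\eps(t)\sqrt{r(t)}+R^2\eps(t)^2 .
\]
It gives $|r(s)-r(t)|\le Cd(t)$ for all $s\ge t$. In particular $r$ is bounded, so $d(t)\to0$. Hence $r(t)$ has a limit $\Phi(y)\ge0$, and $|\Phi(y)-r(t)|\le Cd(t)$.

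At the balance point, $r[v]\le[k_y]+[(k_y-rv)^-]\le2[k_y]$. Hence $r(t)\le C\sqrt t\,\eps(t)$. Using this at $t=2R^2$, we obtain
\begin{equation}\label{eq:rbound}
\Phi(y)\le CR^2\eps(2R^2),\qquad r(t)\le CR^2,\qquad d(t)\le CR^2\eps(t)\qquad\text{for }t\ge2R^2 .
\end{equation}

\textbf{Step 2:} We prove \eqref{eq:kernelmain} for a fixed $t\ge2R^2$. Write $r=r(t)$ and $\eps=\eps(t)$, and let $\mu=Kd(t)$, with $K$ large. Consider the solutions $w=k_y-rv$ and $g=\pm w-\mu v$, with either sign. By \eqref{eq:holder} and \eqref{eq:J},
\[
\int(\sqrt t+|x|)\,g^-(t)\ge\mu\MM(t)-CR\sqrt r\ge\frac\mu{2\eps}.
\]
The second inequality in \eqref{eq:holder} then gives
\begin{equation}\label{eq:lower}
\mu^2\le C\eps^2\,t\,\norm{g^-(t)}_{p,t}\norm{g^-(t)}_{X_t}.
\end{equation}
On the other hand, $g^+(t)\le S(t/2)g^+(t/2)$. Also, $g$ or $-g$ equals $k_y-\lambda v$ for some $\lambda\le r+\mu$. So \eqref{eq:smooth}, \eqref{eq:bounded} and \eqref{eq:J} yield
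\begin{equation}\label{eq:upper}
t\,\norm{g^+(t)}_{p,t}\norm{g^-(t)}_{X_t}\le CJ_\lambda(t/2)\le CR^2(r+\mu).
\end{equation}
Multiply \eqref{eq:lower} by $\norm{g^+(t)}_{p,t}$ and use \eqref{eq:upper}. At time $t$ we get
\[
\norm{g^+}_{L^p}\le C\,\frac{R^2\eps^2(r+\mu)}{\mu^2}\norm{g^-}_{L^p}\le\frac14\norm{g^-}_{L^p},
\]
provided $K$ is large enough. Since $w^\pm\le g^++\mu v$ and $g^-\le w^\mp+\mu v$, this implies
\[
\norm{w^\pm}_{L^p}\le\tfrac54\mu\norm v_{L^p}+\tfrac14\norm{w^\mp}_{L^p}.
\]
Adding the two inequalities, we find $\norm{w(t)}_{L^p}\le4\mu\norm{v(t)}_{L^p}$. Together with Step 1, this proves \eqref{eq:kernelmain}.

\textbf{Step 3:} Let $2\le t\le2R^2$. By \eqref{eq:holder} and \eqref{eq:kX},
\begin{equation}\label{eq:vlower}
\norm{v(t)}_{p,t}\ge c\,\MM(t)^2/t ,
\end{equation}
an inequality which holds for all $t\ge1$. Since $\norm{k_y(t)}_{p,t}\le C$, we get $\norm{k_y(t)}_{L^p}\le CR^2\eps(t)^2\norm{v(t)}_{L^p}$. Also $\Phi(y)\le CR^2\eps(t)$, by \eqref{eq:rbound}. So \eqref{eq:kernelmain} holds in this range too.

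\textbf{Step 4:} Integrating \eqref{eq:kernelmain} against $u_0(y)$ gives \eqref{eq:main}. The case $p=2$ of \eqref{eq:kernelmain} and the identity $k(x,y,2t)=\langle k_x(t),k_y(t)\rangle$ give \eqref{eq:ratio}.

It remains to see that $\Phi$ is a profile. By the case $p=1$,
\begin{equation}\label{eq:rho}
\frac{S(t)1(y)}{M(t)}\to\Phi(y),\qquad\frac{S(t)1(y)}{M(t)}\le C(1+|y|^2)\quad\text{for }t\ge2 .
\end{equation}
In particular $\Phi(0)=1$. Apply $S(s)$ and use dominated convergence. We find that $M(t+s)/M(t)$ has a limit $q\le1$ as $t\to\infty$, and that $S(s)\Phi=q\Phi$. If $q<1$, then $M$ would decay exponentially, which contradicts \eqref{eq:vlower}. Hence $S(s)\Phi=\Phi$. Finally $\Phi>0$, because $k>0$.
\end{proof}

\begin{corollary}\label{cor:criteria}
Condition \eqref{eq:H} does not depend on the choice of the origin in $\Omega$. It holds in each of the following cases.
\begin{enumerate}
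\item There is a function $0\le\Psi\not\equiv0$, bounded on bounded sets, such that $\Psi(x)=o(|x|)$ as $|x|\to\infty$ and $S(t)\Psi\ge\Psi$ for all $t>0$. If $\Psi$ is a profile, then $\Psi=\Psi(0)\Phi$.
\item The closed convex hull of $\hole$ contains no hyperplane.
\end{enumerate}
\end{corollary}

\begin{proof}
Under \eqref{eq:H}, estimates \eqref{eq:holder} and \eqref{eq:J} give $\int(\sqrt t+|x|)k_y(t)=r(t)\MM(t)+O(1)$. This tends to infinity, which proves the first statement.

In case (i) we may therefore assume $\Psi(0)>0$. Then
\[
\Psi(0)\le S(t)\Psi(0)\le\MM(t)\sup_{x\in\Omega}\frac{\Psi(x)}{\sqrt t+|x|},
\]
and the supremum tends to zero. This gives \eqref{eq:H}. If $\Psi$ is a profile, then $\Psi(y)-r(t)\Psi(0)=\int(k_y-rv)\Psi$. This tends to zero by \eqref{eq:holder} and \eqref{eq:J}.

In case (ii), the hole lies in the intersection of two closed half-spaces with nonparallel boundaries. So $\Omega$ contains a wedge of opening $\alpha>\pi$. In polar coordinates about its edge, the wedge has the Dirichlet profile $\rho^{\pi/\alpha}\sin(\pi\vartheta/\alpha)$. Extended by zero, this function satisfies (i).
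\end{proof}

\begin{remark}
The rate in \eqref{eq:main} cannot be improved in general. Take Dirichlet conditions on $\hole=[1,\infty)\times\{0\}\subset\R^2$. Then $M(t)\asymp t^{-1/4}$, so $\eps(t)M(t)\le Ct^{-1/2}$. Data that are odd in $x_2$ have $m_{u_0}=0$ and evolve as in the whole plane. Their $L^1$ norm is of exact order $t^{-1/2}$ if $\int x_2u_0\ne0$.
\end{remark}

\begin{remark}
Neumann conditions cannot be allowed on an arbitrary unbounded boundary. Impose them on $\hole=\{|x_3|\le1,\ x_1^2+x_2^2\ge1\}\subset\R^3$. Then $M\equiv1$. But $\Omega$ has two transient ends, so there is a bounded stationary solution $H\not\equiv0$ that is odd in $x_3$. Hence $\norm{k_y(t)-v(t)}_{L^1}\ge|H(y)|/\norm H_{L^\infty}$ for all $t$.
\end{remark}

The next theorem shows that the threshold in Theorem \ref{thm:main} is sharp. It also shows that $o(|x|)$ cannot be replaced by $O(|x|)$ in Corollary \ref{cor:criteria}. As in Kozma's graph \cite{K}, two ends take turns in dominating.

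\begin{theorem}[{\bf Optimality of the threshold}]\label{thm:sharp}
Let $\sigma(t)=\sin\log\log\sqrt t$. There is a smooth simply connected domain $\Omega\subset\R^2$ for which the Dirichlet problem has two linearly independent profiles $\Phi_\pm\le C(1+|x|)$ and satisfies $\MM(t)\asymp1$. Moreover, for all $x,y\in\Omega$, as $t\to\infty$,
\begin{align}
S(t)1(x)&=\frac{e^{-\sigma(t)}\Phi_+(x)+e^{\sigma(t)}\Phi_-(x)+o(1)}{\sqrt{\pi t}},\label{eq:exmass}\\
k(x,y,t)&=\frac{e^{-2\sigma(t)}\Phi_+(x)\Phi_+(y)+e^{2\sigma(t)}\Phi_-(x)\Phi_-(y)+o(1)}{4\pi t^2}.\label{eq:exkernel}
\end{align}
In particular, if $\Phi_+(x)/\Phi_-(x)\ne\Phi_+(0)/\Phi_-(0)$, then neither $S(t)1(x)/M(t)$ nor $k(x,x,t)/k(0,0,t)$ has a limit.
\end{theorem}

The product $\Omega\times\R^{N-2}$ gives an example in every dimension. The proof uses a general proposition, which will be needed again in Section \ref{sec:gauss}. Recall that a positive measurable function $P$ is \emph{regularly varying of index $\alpha$} if $P(\lambda t)/P(t)\to\lambda^\alpha$ for every $\lambda>0$. It is \emph{slowly varying} if $\alpha=0$. If $P$ has index $-\gamma$ and $I\ge0$ is locally absolutely continuous, then
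\begin{equation}\label{eq:ode}
tI'\le-(\gamma+1-o(1))I+(1+o(1))P\qquad\text{implies}\qquad I\le(1+o(1))P .
\end{equation}
Indeed, fix $0<\theta<1$ and integrate with the factor $t^{\gamma+1-\theta}$. Karamata's theorem \cite[Section 1.5]{BGT} gives $\int_{t_0}^ts^{\gamma-\theta}P(s)\,ds\sim t^{\gamma+1-\theta}P(t)/(1-\theta)$. Then let $\theta\to0$.

\begin{proposition}\label{prop:general}
Let $\gamma\ge0$, and let $f_1,\dots,f_n$ be orthonormal in $L^2(\RN)$. Assume that, as $t\to\infty$,
\begin{equation}\label{eq:hypgap}
Q_t(z)\ge(\gamma+1-o(1))\norm z^2-\sum_i\langle z,f_i\rangle^2\qquad\text{uniformly for }z\in W_t .
\end{equation}
Assume also that there are profiles $\Phi_i$, and regularly varying functions $\ell_i$ of index $\gamma/2$, such that $\Phi_i(\sqrt t\,\cdot)e_0/\ell_i(t)\to f_i$ in $L^2(\RN)$. Then, for every $y\in\Omega$,
\[
\Big\|T_tk_y(t)-\sum_i\frac{\Phi_i(y)}{\ell_i(t)}f_i\Big\|=o\Big(\sum_i\frac1{\ell_i(t)}\Big).
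\]
\end{proposition}

\begin{proof}
Let $z=T_tk_y(t)$, $I=\norm z^2$ and $P=\sum_i\Phi_i(y)^2/\ell_i^2$. Since $\int k_y(t)\Phi_i=\Phi_i(y)$, identity \eqref{eq:T} gives $\langle z,f_i\rangle=\Phi_i(y)/\ell_i+o(1)\sqrt I$. By \eqref{eq:energy} and \eqref{eq:hypgap}, $I$ satisfies the differential inequality in \eqref{eq:ode}, with $o(1)$ terms that do not depend on $y$. So $I\le(1+o(1))P$. The square of the norm in the statement is then $I-2P+P+o(P)\le o(P)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:sharp}}]
\textbf{Step 1:} We construct the domain. Identify $\R^2$ with $\mathbb C$. For $\zeta=s+i\vartheta$, with $|\vartheta|\le\pi$ and $s$ large, let
\[
g_\pm(\zeta)=\zeta\pm\sin\log\zeta-\frac2\zeta .
\]
These functions are real on the real axis, $g_\pm'=1+O(s^{-1})$ and $g_\pm'''=O(s^{-3})$. So $\operatorname{Im}g_\pm$ is odd and increasing in $\vartheta$, and
\[
\operatorname{Im}g_\pm(\zeta)=\vartheta\Big(1\pm\frac{\cos\log s}s+\frac2{s^2}\Big)+O(s^{-3}).
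\]
The equation $\operatorname{Im}g_\pm=\pi/2$ therefore defines a smooth curve $\vartheta=\Theta_\pm(s)$, where
\[
\Theta_\pm(s)=\frac\pi2\Big(1\mp\frac{\cos\log s}s+\frac{\cos^2\log s-2}{s^2}\Big)+O(s^{-3}).
\]
Fix $s_0$ so large that $\Theta_++\Theta_-<\pi$ for $s\ge s_0$. Then the sets
\[
\Omega_\pm=\{\pm e^\zeta:\ s>s_0,\ |\vartheta|<\Theta_\pm(s)\}
\]
have disjoint closures. Let $\Omega$ be the union of $\Omega_+$, $\Omega_-$ and a large disc centred at the origin, with the four corners rounded off. The hole consists of two horns whose directions tend to those of the vertical axis.

\textbf{Step 2:} We construct the profiles. Set $H_\pm(\pm e^\zeta)=\operatorname{Re}e^{g_\pm(\zeta)}$ in $\Omega_\pm$, and $H_\pm=0$ elsewhere. Then $0\le H_\pm\le C|x|$. Outside some disc, $H_\pm$ is harmonic in $\Omega$ and vanishes on $\partial\Omega$. Let $\chi$ be a smooth cut-off equal to $0$ near that disc and to $1$ near infinity.

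In $\Omega$, the function $\Delta(\chi H_\pm)$ is bounded and has bounded support. Its Green potential $q_\pm$ vanishes on $\partial\Omega$. It is bounded, because $\Omega$ lies in the exterior of a disc. Hence $\Phi_\pm=\chi H_\pm+q_\pm$ is harmonic, vanishes on $\partial\Omega$, and equals $H_\pm+O(1)$. Since it is bounded below, it is positive by the Phragm\'en--Lindel\"of principle in the plane. Solutions of the heat equation with polynomial growth are unique, so $\Phi_\pm$ is a profile.

Let $\ell_\pm(t)=\sqrt t\,e^{\pm\sigma(t)}$, which is regularly varying of index $\frac12$. For $\xi_1\ne0$ we have $\Phi_\pm(\sqrt t\,\xi)/\ell_\pm(t)\to\xi_1^\pm$, and these functions are bounded by $C(1+|\xi|)$. Thus $\Phi_\pm(\sqrt t\,\cdot)e_0/\ell_\pm(t)$ converges in $L^2$ to $f_\pm=\xi_1^\pm e_0$. The functions $f_+$ and $f_-$ are orthonormal.

\textbf{Step 3:} We check \eqref{eq:hypgap} with $\gamma=1$. If it fails, there are $\theta>0$, $t_j\to\infty$ and $z_j\in W_{t_j}\subset W_\infty$ such that
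\[
\norm{z_j}=1,\qquad Q_\infty(z_j)+\sum_\pm\langle z_j,f_\pm\rangle^2\le2-\theta .
\]
A subsequence converges weakly in $W_\infty$ and strongly in $L^2$. Its limit $z$ satisfies the same two relations.

On any fixed annulus centred at the origin, $z_j$ vanishes on curves at angular distance $o(1)$ from the two halves of the axis $\{\xi_1=0\}$. Integration along circular arcs shows that the trace of $z_j$ on the axis tends to zero in $L^2$ of that annulus. So $z$ vanishes on the axis. On each half-plane, the oscillator with Dirichlet conditions has the simple first eigenvalue $1$, with eigenfunction $f_\pm$, and its next eigenvalue is $2$. Hence $Q_\infty(z)+\sum_\pm\langle z,f_\pm\rangle^2\ge2$, a contradiction.

\textbf{Step 4:} Proposition \ref{prop:general} now gives $T_tk_x(t)=\sum_\pm\Phi_\pm(x)f_\pm/\ell_\pm(t)+o(t^{-1/2})$ in $L^2$. Since $\langle f_\pm,e_0\rangle=\pi^{-1/2}$, we obtain \eqref{eq:exmass}. With \eqref{eq:holder} we also obtain $\MM\asymp1$. Finally,
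\[
k(x,y,2t)=\frac1t\int T_tk_x(t)\,T_tk_y(t)\,e_0^2\,d\xi,\qquad\int f_\pm^2e_0^2\,d\xi=\frac1{16\pi}.
\]
As $\sigma(2t)-\sigma(t)\to0$, this proves \eqref{eq:exkernel}.
\end{proof}

\section{Gaussian asymptotic behaviour}\label{sec:gauss}

We now determine when the common shape is Gaussian. The first lemma says that, if $\kappa(R)\to0$, little mass is lost between the times $t$ and $2t$.

\begin{lemma}\label{lem:mass}
Assume $\kappa(R)\to0$. Then $\int_\hole G(\cdot,t)\to0$, and there is a function $\omega(t)\to0$ such that
\[
\Big|\int_\Omega S(s)f-\int_\Omega f\Big|\le\omega(t)\norm f_{X_t},\qquad f\in X_t,\quad0\le s\le t,\quad t\ge1 .
\]
\end{lemma}

\begin{proof}
For $\chi\in V$ put
\[
\theta_t(\chi)^2=\int_\RN\big(|1-\chi|^2+t|\nabla\chi|^2\big)G(\cdot,2t)+t\int_\Gamma b\chi^2G(\cdot,2t).
\]
Fix $L\ge1$ and let $R=2L\sqrt t$. Multiply an almost minimizer for $\kappa(R)$ by a cut-off which equals $1$ on $B_{R/2}$, is supported in $B_R$, and has gradient at most $C/R$. This shows that
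\[
\inf_\chi\theta_t(\chi)^2\le C_L\,\kappa(R)+C\int_{|\xi|>L}G(\xi,2)\,d\xi .
\]
As $L$ is arbitrary, there are $\chi_t\in V$ with $\theta(t):=\theta_t(\chi_t)\to0$. Since $\chi_t=0$ on $\hole$, the first assertion follows.

Let $u(\tau)=S(\tau-t)f$ for $t\le\tau\le2t$. Note that $G(\cdot,\tau)\le CG(\cdot,2t)$. By \eqref{eq:bounded}, $\int|u(\tau)(1-\chi_t)|\le C\theta(t)\norm f_{X_t}$. Moreover $\frac d{d\tau}\int u\chi_t=-a(u,\chi_t)$. By the Cauchy--Schwarz inequality and \eqref{eq:gradient}, $\int_t^{2t}|a(u,\chi_t)|\,d\tau\le C\theta(t)\norm f_{X_t}$. So we can take $\omega=C\theta$.
\end{proof}

Next we show that the profile is almost constant at each large scale.

\begin{lemma}\label{lem:flat}
Assume $\kappa(R)\to0$. Then \eqref{eq:H} holds, $\ell$ is slowly varying, and
\begin{gather}
\int_\RN\Big|\frac\Phi{\ell(t)}-1\Big|^2G(\cdot,t)\to0,\label{eq:flat}\\
\frac{\ell(s)}{\ell(t)}\le C\max\Big(\frac st,\frac ts\Big)^{1/8},\qquad\Phi(x)\le C\ell(t+|x|^2),\qquad s,t\ge1 .\label{eq:potter}
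\end{gather}
\end{lemma}

\begin{proof}
\textbf{Step 1:} Let $f\in X_t$ and $u(s)=S(s-t)f$. By \eqref{eq:energy} and \eqref{eq:gap},
\[
\frac d{ds}\big(s\norm u_{X_s}^2\big)\le Cs^{-\delta}\norm u_{X_s}^2+\Big(\int u\Big)^2 .
\]
Integrate over $[t,2t]$ and use Lemma \ref{lem:mass}. As $t\to\infty$, uniformly in $f$,
\[
\norm{S(t)f}_{X_{2t}}^2\le\big(\tfrac12+o(1)\big)\norm f_{X_t}^2+\tfrac12\Big(\int f\Big)^2 .
\]
For $L\ge3$ consider the cones $\mathcal K_t^L=\{f\in X_t:\norm f_{X_t}\le L\int f\}$. By the last inequality and Lemma \ref{lem:mass}, there is $t_L$ with the following property. If $t\ge t_L$ and $f\in\mathcal K_t^L$, then $S(t)f\in\mathcal K_{2t}^L$, and $\int S(s)f\ge2^{-1/4}\int f$ for $0\le s\le t$. By iteration,
\begin{equation}\label{eq:cone}
\int S(s)f\ge c\,(1+s/t)^{-1/4}\int f\ge0,\qquad f\in\mathcal K_t^L,\quad t\ge t_L,\quad s\ge0 .
\end{equation}

\textbf{Step 2:} Fix a large $t$ and a compact set $K\subset\Omega$ with $\int_KG(\cdot,t)\ge\frac12$. The function $f=G(\cdot,t)1_K$ belongs to $\mathcal K_t^3$, and $f\le Cv(1)$. So \eqref{eq:cone} gives $M(s)\ge cs^{-1/4}$ for large $s$, and \eqref{eq:H} holds.

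Now divide \eqref{eq:cone} by $M(s)$, let $s\to\infty$, and use the symmetry of $S(s)$ and \eqref{eq:rho}. We get $\int f\Phi\ge0$ for all $f\in\mathcal K_t^L$ and $t\ge t_L$.

\textbf{Step 3:} Let $\norm g_{X_t}\le1$ and $\int g=0$. For large $t$, both functions $\frac3LG(\cdot,t)1_\Omega\pm g$ belong to $\mathcal K_t^L$. Hence $|\int g\Phi|\le3\ell(t)/L$. Choose $g$ proportional to $(\Phi-\bar\Phi)G(\cdot,t)1_\Omega$, where $\bar\Phi=\ell(t)/\int_\Omega G(\cdot,t)$. We obtain
\[
\int_\Omega(\Phi-\bar\Phi)^2G(\cdot,t)\le9\ell(t)^2/L^2 .
\]
Since $L$ is arbitrary and $\int_\hole G(\cdot,t)\to0$, this proves \eqref{eq:flat}.

By \eqref{eq:flat}, the mean of $\Phi$ over $B_{\sqrt t}$ is asymptotic to $\ell(\lambda t)$ for every fixed $\lambda>0$. So the positive continuous function $\ell$ is slowly varying. The first inequality in \eqref{eq:potter} is then Potter's bound \cite[Theorem 1.5.6]{BGT}. Finally, with $s=t+|x|^2$, estimate \eqref{eq:kernel} gives $\Phi(x)=S(s)\Phi(x)\le C\ell(2s)\le C\ell(s)$.
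\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:gauss}}]
\textbf{Step 1:} Assume (i). We prove (ii), and \eqref{eq:gauss} for $p=1$. By \eqref{eq:gap} and \eqref{eq:flat}, Proposition \ref{prop:general} applies with $n=1$, $\gamma=0$ and $f_1=e_0$. Hence
\begin{equation}\label{eq:kL1}
\norm{\ell(t)k_y(t)-\Phi(y)G(\cdot,t)}_{L^1(\RN)}\to0\qquad\text{for every }y\in\Omega .
\end{equation}
For $y=0$ this gives $\ell(t)M(t)\to1$, and so (ii).

We next show that
\begin{equation}\label{eq:dominate}
\ell(t)\norm{k_y(t)}_{L^1}\le C\ell(1+|y|^2),\qquad y\in\Omega,\quad t\ge1 .
\end{equation}
Let $I=\norm{k_y}_{X_t}^2$. By the proof of Proposition \ref{prop:general}, there is $T\ge1$, independent of $y$, such that $tI'\le-\frac12I+2\Phi(y)^2/\ell^2$ for $t\ge t_0:=T+|y|^2$. Also $I(t_0)\le C$. Integrating and using \eqref{eq:potter}, we find
\[
I(t)\le C\Big(\frac{t_0}t\Big)^{1/2}+C\frac{\Phi(y)^2}{\ell(t)^2}\le C\frac{\ell(t_0)^2}{\ell(t)^2},\qquad t\ge t_0 .
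\]
For $1\le t\le t_0$ we use $\norm{k_y(t)}_{L^1}\le1$ and $\ell(t)\le C\ell(t_0)$. The latter holds because $\ell\asymp1/M$ and $M$ is nonincreasing. Since $\ell(t_0)\le C\ell(1+|y|^2)$, this proves \eqref{eq:dominate}.

By \eqref{eq:kL1}, \eqref{eq:dominate} and dominated convergence, $\norm{\ell(t)u(t)-m_{u_0}G(\cdot,t)}_{L^1}\to0$. In view of \eqref{eq:flat}, this is \eqref{eq:gauss} for $p=1$.

\textbf{Step 2:} We prove \eqref{eq:gauss} for $p=\infty$; the remaining cases follow by interpolation. Let $U(t)=\Phi\,G(\cdot,t)/\ell(t)^2$. Fix $0<\tau<\frac12$ and put $s=(1-\tau)t$. Then
\[
u(t)-m_{u_0}U(t)=S(\tau t)\big(u(s)-m_{u_0}U(s)\big)+m_{u_0}\big(S(\tau t)U(s)-U(t)\big).
\]
By Step 1 and \eqref{eq:smooth}, the first term is $o(t^{-N/2}/\ell(t))$ in $L^\infty$.

By \eqref{eq:potter}, $\Phi(y)\le C\ell(t)(1+|y|/\sqrt t)$. So replacing $\ell(s)$ by $\ell(t)$ in $U(s)$ produces another error of that size. Since $S(\tau t)\Phi=\Phi$, what remains of $S(\tau t)U(s)-U(t)$ at a point $x$ is
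\[
\frac1{\ell(t)^2}\int_\Omega k(x,y,\tau t)\,\Phi(y)\big(G(y,s)-G(x,t)\big)\,dy .
\]
The function $(1+|\xi|)G(\xi,\theta)$ is Lipschitz on $\RN\times[\frac12,1]$. Therefore
\[
\Big(1+\frac{|y|}{\sqrt t}\Big)|G(y,s)-G(x,t)|\le Ct^{-N/2}\Big(\tau+\frac{|x-y|}{\sqrt t}\Big).
\]
By \eqref{eq:kernel}, the remaining term is at most $C\sqrt\tau\,t^{-N/2}/\ell(t)$ in absolute value once $\tau t\ge1$. Let $t\to\infty$ and then $\tau\to0$.

\textbf{Step 3:} Assume (ii). We prove (iii) and (i). Since $M$ is monotone, it is slowly varying. By \eqref{eq:energy} and \eqref{eq:gap}, $I=\norm v_{X_t}^2$ satisfies $tI'\le-(1-o(1))I+M^2$. Also $I\ge M^2$. So \eqref{eq:ode} gives $I\sim M^2$. Hence
\[
\norm{T_tv/M-e_0}^2=I/M^2-1\to0,
\]
which implies (iii).

Furthermore, $\int_t^{2t}Q_s(T_sv)\,ds/s=I(t)-I(2t)=o(M(t)^2)$. So we can choose $s=s(t)\in[t,2t]$ such that $z=T_sv(s)/M(s)$ lies in $W_s$ and satisfies $Q_s(z)\le o(1)$ and $z\to e_0$ in $L^2$. In particular, $a_s(z)$ is bounded.

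Pass to the limit in formula \eqref{eq:BV} for $z^2$. By \eqref{eq:b}, its boundary term tends to zero on compact subsets of $\RN\setminus\{0\}$. So every weak limit point $Y$ of $\nabla z$ satisfies $2e_0Y=\nabla(e_0^2)$. That is, $\nabla z\rightharpoonup\nabla e_0$. Since $Q_s(z)\le Q_\infty(e_0)+o(1)$, lower semicontinuity of each term shows that $\nabla z\to\nabla e_0$ strongly and that the boundary part of $a_s(z)$ tends to zero.

Let $\zeta\in C_c^\infty(\RN)$ equal $1$ on $B_1$. The test function $\chi(x)=(\zeta z/e_0)(x/\sqrt s)$ now shows that $\kappa(\sqrt s)\to0$. As $\kappa(\sqrt t)\le C\kappa(\sqrt s)$, we obtain (i).

\textbf{Step 4:} Assume (iii). We prove (ii). Write $G_t=G(\cdot,t)$. By contraction in $L^1$,
\[
\sup_{s\ge0}\Big\|S(s)(G_t1_\Omega)-\frac{M(t+s)}{M(t)}G_{t+s}\Big\|_{L^1(\RN)}\to0 .
\]
Insert this in the identity $\langle S(t)(G_t1_\Omega),G_{jt}\rangle=\langle G_t,S(t)(G_{jt}1_\Omega)\rangle$, and use $\langle G_s,G_{s'}\rangle=G(0,s+s')$. The result is
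\[
\frac{M((j+1)t)}{M(jt)}=\frac{M(2t)}{M(t)}+o(1),\qquad j=2,3 .
\]
So $q(t)=M(2t)/M(t)\in(0,1]$ satisfies $q(2t)=q(t)^2+o(1)$.

Suppose that $q(t)\le q_0<1$ for some arbitrarily large $t$. For one such $t$, induction gives $q(2^jt)\le q_0$ for all $j$. Then $l=\limsup_jq(2^jt)$ satisfies $l\le l^2$ and $l<1$, so $l=0$. Thus $M$ decays faster than every power, contrary to (iii). Hence $q\to1$.
\end{proof}

\begin{remark}\label{rem:DR}
A smooth compact hole, with any of the boundary conditions of \cite{DR2}, satisfies \eqref{eq:b} with $\hole_0=\hole$. It also satisfies (i), because points have zero capacity for $N\ge2$. If $N\ge3$, then $\ell$ has a finite limit and $\Phi/\ell(\infty)=\lim S(t)1$ is the profile of \cite{DR2}. So \eqref{eq:gauss} becomes \eqref{eq:DR}, for all integrable data. If $N=2$ and the condition is of Neumann type, a case not covered in \cite{DR2}, then $\Phi\equiv1$ and $\ell\to1$. For the other planar conditions, the limit term in \cite{DR2} is zero, and \eqref{eq:gauss} gives the leading term.

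Unbounded examples for $N\ge3$ are the holes contained in a cylinder $\{|x'|\le1\}$ or in a paraboloid $\{|x'|^2\le x_N\}$, where $x=(x',x_N)$. After rescaling they shrink to a subset of a line, which has zero capacity.
\end{remark}

\appendix

\section{Trace Inequality and Gaussian Bounds}\label{app:trace}

We handle Robin conditions by regarding $f^2$ as a function of bounded variation on $\RN$. This device goes back to an inequality of Maz'ya; see \cite{Dan,BG} for its use in Robin problems. For $g\in\mathcal D$, a partition of unity and the divergence theorem give the distributional derivative
\begin{equation}\label{eq:BV}
Dg=\nabla g\,dx-g\,n\,dS|_\Gamma\qquad\text{in }\RN .
\end{equation}

\begin{lemma}\label{lem:trace}
For $f\in V$ we have $\int_\Gamma f^2\le C\big(a(f)+a(f)^{1/2}\norm f\big)$.
\end{lemma}

\begin{proof}
Let $U=\RN\setminus\hole_0$, with $\hole_0\subset B_\rho$, and let $g\in BV(U)$ have bounded support. Integration along rays gives $\int_{B_{2\rho}\setminus B_\rho}|g|\le C|Dg|(U)$. The Poincar\'e and trace inequalities in the connected Lipschitz domain $U\cap B_{2\rho}$ then give $\int_{\partial U}|g|\le C|Dg|(U)$.

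Take $g=f^2$ with $f\in\mathcal D$. Since $g=0$ in $\hole_0$, formula \eqref{eq:BV} shows that $\int_{\Gamma\cap\partial\hole_0}f^2=|Dg|(\partial U)=\int_{\partial U}|g|$. By \eqref{eq:b},
\[
|Dg|(U)\le2\norm f\norm{\nabla f}+\int_{\Gamma\setminus\partial\hole_0}f^2,\qquad\int_{\Gamma\setminus\partial\hole_0}f^2\le a(f)/b_0 .
\]
This proves the lemma for $f\in\mathcal D$, and by density for $f\in V$.
\end{proof}

By the lemma and density, \eqref{eq:BV} holds for $g=f^2$, $g=f|f|$ and $g=\operatorname{sign}(f)(|f|-\eta)^+$, whenever $f\in V$ and $\eta>0$. After rescaling, we find for $t\ge1$ and $z(\cdot/\sqrt t)\in V$ that
\begin{equation}\label{eq:sobolev}
\int_{\Gamma_t}z^2+|D(z|z|)|(\RN)+\norm z_{L^{2N/(N-1)}}^2\le C\big(a_t(z)+\norm z^2\big),
\end{equation}
with $C$ independent of $t$. For the third term we used the embedding of $BV(\RN)$ in $L^{N/(N-1)}(\RN)$.

\begin{proof}[{\bf Proof of \eqref{eq:kernel}}]
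For $\lambda\ge1$, let $p_\lambda(x,y,s)$ be the heat kernel of the Dirichlet form $a_\lambda+\norm\cdot^2$. Inequality \eqref{eq:sobolev} is a Sobolev inequality of dimension $2N$. By \cite[Theorem 2.4.2]{D1}, it implies $p_\lambda\le Cs^{-N}$ for all $s>0$, uniformly in $\lambda$.

As in Lemma \ref{lem:energy}, solutions for this form satisfy $\frac d{ds}\int u^2e^{2\psi}\le2\norm{\nabla\psi}_{L^\infty}^2\int u^2e^{2\psi}$ for every bounded Lipschitz function $\psi(x)$. This gives the Davies--Gaffney estimate for the Euclidean distance. By \cite[Section 4]{CS}, that estimate and the bound $Cs^{-N}$ together imply
\[
p_\lambda(x,y,s)\le Cs^{-N}\Big(1+\frac{|x-y|^2}{4s}\Big)^Ne^{-|x-y|^2/4s}.
\]
Take $\lambda=\max(1,t)$ and $s=t/\lambda$, and scale back.
\end{proof}

\section{Spectral Inequalities}\label{app:spectral}

We use the following Gaussian form of the inequality of Friedland and Hayman \cite{FH}. It is due to Beckner, Kenig and Pipher; see \cite{CK}.

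\begin{theorem}\label{thm:BKP}
For an open set $U\subset\RN$, let $\Lambda(U)$ be the infimum of
\[
2\int|\nabla f|^2G(\cdot,1)\Big/\int f^2G(\cdot,1)
\]
over $0\ne f\in C_c^\infty(U)$. If $U_1\cap U_2=\emptyset$, then $\Lambda(U_1)+\Lambda(U_2)\ge2$.
\end{theorem}

We have $Q_\infty(fe_0)=2\int|\nabla f|^2G(\cdot,1)$. So, for continuous $z\in W_\infty$, the spectral gap and Theorem \ref{thm:BKP} give
\begin{equation}\label{eq:free}
Q_\infty(z)\ge\norm z^2-\langle z,e_0\rangle^2,\qquad Q_\infty(z)\ge2\min\big(\norm{z^+}^2,\norm{z^-}^2\big).
\end{equation}
Functions in $W_t$ may jump across $\Gamma_t$. The next lemma removes the jumps.

\begin{lemma}\label{lem:approx}
There are $C,\delta>0$ with the following property. If $t\ge1$ and $z\in W_t$ satisfies $\norm z^2\le2$ and $Q_t(z)\le2$, then there is a smooth $\hat z\in W_\infty$ with
\[
\norm{\hat z-z}\le Ct^{-\delta},\qquad Q_\infty(\hat z)\le Q_t(z)+Ct^{-\delta}.
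\]
\end{lemma}

\begin{proof}
The hypotheses bound $a_t(z)$ and $\norm{\xi z}$. Let $\eta=t^{-1/(2N+8)}$ and $\tilde z=\operatorname{sign}(z)(|z|-\eta)^+$. Put $\hat z=\tilde z*\rho_\eta$, where $\rho_\eta$ is a standard mollifier supported in $B_\eta$.

On the rescaled $\Gamma\setminus\partial\hole_0$, the integral of $z^2$ is at most $Ct^{-1/2}$ by \eqref{eq:b}, and $|\tilde z|\le z^2/\eta$. The rescaled $\partial\hole_0$ has area at most $Ct^{-1/2}$, and there we use \eqref{eq:sobolev} and Cauchy--Schwarz. Together these give $\int_{\Gamma_t}|\tilde z|\le C\eta^{-1}t^{-1/4}$. By \eqref{eq:BV} and Young's inequality,
\[
\norm{\nabla\hat z}\le\norm{\nabla z}+C\eta^{-N/2-1}t^{-1/4}=\norm{\nabla z}+C\eta .
\]
Also $\norm{\xi\hat z}\le\norm{\xi z}+\eta\norm z$.

For every $L>0$ we have $\norm{z-\tilde z}^2\le C\eta^2L^N+CL^{-2}$. Hence $\norm{z-\tilde z}\le C\eta^{2/(N+2)}$. Finally, $|\alpha-\alpha'|^2\le2\big|\alpha|\alpha|-\alpha'|\alpha'|\big|$ for real $\alpha$ and $\alpha'$. So \eqref{eq:sobolev} gives $\norm{z(\cdot+h)-z}^2\le C|h|$ for $h\in\RN$. Therefore
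\[
\norm{\hat z-z}\le\norm{\tilde z-z}+\norm{z*\rho_\eta-z}\le C\eta^{2/(N+2)}+C\eta^{1/2}.
\]
These estimates prove the lemma, since the boundary term in $Q_t$ is nonnegative.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{prop:spectral}}]
For \eqref{eq:gap} we may assume $\norm z=1$ and $Q_t(z)\le1$. Apply the first inequality in \eqref{eq:free} to $\hat z$.

For \eqref{eq:two} we may assume $\norm{z_1}=\norm{z_2}=1$. Let $z=|z_1|-|z_2|$, so that $\norm z^2=2$ and $Q_t(z)=Q_t(z_1)+Q_t(z_2)$. There is nothing to prove if $Q_t(z)>2$. Otherwise Lemma \ref{lem:approx} applies, and $\norm{\hat z^\pm}\ge1-Ct^{-\delta}$. The second inequality in \eqref{eq:free} then gives $Q_t(z)\ge2-Ct^{-\delta}$.
\end{proof}

\end{document}
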